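\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
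\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{A Stone--von Neumann theorem for $L$-sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L$-sheaf of a polarized symplectic representation is, up to a twist, the only bounded below irreducible module over a Clifford algebra on the derived stack of local systems. This was expected by Ben-Zvi, Sakellaridis and Venkatesh. We also construct such a module without a polarization in the Betti and \'etale settings, as a square root of an $L$-sheaf, and determine exactly when it exists in the Betti setting.
\end{abstract}
\maketitle

\section{Introduction}
The Weil representation \cite{weil} rests on the Stone--von Neumann theorem, which says that a Heisenberg group has only one irreducible representation with a given nontrivial central character. This uniqueness explains why (i) the models attached to different polarizations are isomorphic, (ii) the representation makes sense without a polarization, and (iii) the symplectic group acts only projectively.

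In the relative Langlands duality of Ben-Zvi, Sakellaridis and Venkatesh \cite{bzsv}, a symplectic representation $M$ of a reductive group should be quantized on both sides of the geometric Langlands correspondence. On the automorphic side one has Lysenko's theta sheaf \cite{lys}, which lives on a $\mu_2$-gerbe over the stack of bundles. Khan, Kinjo, Park and Safronov \cite[\S 5.6]{kkps} construct a period sheaf for any $M$, twisted by a gerbe obtained by integrating $c_2(M)$ over the curve.

On the spectral side, \cite{bzsv} defines an \emph{$L$-sheaf} when $M$ is polarized, and proves the analog of (i) by a direct computation. In the passage on ``the spectral Weil representation'' that follows \cite[(11.48)]{bzsv}, the authors state the expectation that
\begin{quote}
``the $L$-sheaf in the vectorial case is characterized, up to a projective ambiguity, as the unique irreducible representation of a certain algebra.''
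\end{quote}
They also set the goal of removing the polarization, which amounts to extracting square roots of symplectic $L$-functions \cite[\S 1.1.3]{bzsv}. The numerical side of this problem was studied by Abdurrahman and Venkatesh \cite{av}.

In this paper, we prove the expected uniqueness theorem on the whole derived stack of local systems, and use it to obtain the spectral analogs of (ii) and (iii).

\medskip
Fix a smooth projective connected curve $\Sigma$ of genus $g$, a connected reductive group $G$ over $\C$ (the dual group of \cite{bzsv}), and a symplectic representation $M$ of $G$. Let $\Loc_G$ be the derived stack of Betti, de Rham or \'etale $G$-local systems on $\Sigma$, and let $\cM$ be the universal local system with fiber $M$. Put
\[ V=R\Gamma(\Sigma,\cM)[1]. \]
Poincar\'e duality gives the following standard facts.

\begin{lemma}\label{PD}
(1) $V$ is perfect of Tor-amplitude $[-1,1]$ and rank $(2g-2)\dim M$, and carries a non-degenerate symmetric form. \\
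(2) If $M=Y\oplus Y^*$ for a representation $Y$, with local system $\mathcal Y$, then $V=W\oplus W^\vee$ with the hyperbolic form, where $W=R\Gamma(\Sigma,\mathcal Y)[1]$.
\end{lemma}

In case (2), let $\pi:T\to\Loc_G$ be the derived stack of local systems with a flat section of $\mathcal Y$. The $L$-sheaf is the ind-coherent sheaf
\[ \cL_Y=(\pi_*\omega_T)^{\sh}, \]
where the shear $\sh$ shifts degrees and parities by the weights of the scaling action on $Y$. The normalized $L$-sheaf of \cite{bzsv} differs from it by an invertible twist.

The relevant algebra is the Clifford algebra $\Cl(V)$. In case (2) it is the sheared algebra of differential operators along the fibers of $\pi$. Writing $H^i=H^i(\Sigma,\cM)$, its fiber at a point is
\[ \mathrm{Weyl}(H^0\oplus H^2)\otimes \Cl(H^1). \]
On the open substack where $H^0=0$ this is a bundle of matrix algebras, and the theory is classical. Elsewhere the fiber has infinitely many irreducible modules. But the generators of the Weyl algebra have cohomological degrees $\pm1$, so a bound on cohomological degrees selects one of them. This remains true in derived families. We call a module \emph{irreducible} if it has coherent cohomology and all its $!$-fibers are simple.

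\begin{theorem}[Theorem \ref{global}, Corollary \ref{polcor}]\label{A}
Let $M=Y\oplus Y^*$. In every genus and in each of the three settings, $\cL_Y$ is an irreducible right $\Cl(V)$-module, and \\
(1) $\cF\mapsto \cL_Y\otimes^!\cF$ is an equivalence from bounded below ind-coherent sheaves on $\Loc_G$ to bounded below right $\Cl(V)$-modules; \\
(2) every bounded below irreducible right $\Cl(V)$-module is the tensor product of $\cL_Y$ with an invertible complex.
\end{theorem}

For general $M$, irreducible modules exist \'etale locally. We normalize them by asking that their tensor square be $\cL_M$, the $L$-sheaf of $M\oplus M^*$, and call the result a \emph{square root} (Definition \ref{root}).

\begin{theorem}[Theorem \ref{class}, Corollary \ref{exist}]\label{B}
(1) On the Betti stack, square roots form two copies of a $\mu_2$-gerbe whose class is $c_2(\cM)/[\Sigma]$ mod $2$. \\
(2) Suppose that $c_2(M)$ is a square in $H^*(BG,\Z/2)$. Then in the Betti and \'etale settings there is an irreducible right $\Cl(V)$-module $\Theta_M$ with
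\[ \Theta_M\otimes^!\Theta_M\cong\cL_M, \]
and both parts of Theorem \ref{A} hold with $\Theta_M$ in place of $\cL_Y$.
\end{theorem}

The hypothesis in (2) holds whenever $M$ is anomaly-free in the sense of \cite[\S 5]{bzsv}. For a curve over a finite field, the dual fibers of $\Theta_M$ categorify square roots of central $L$-values (Proposition \ref{trace}). In the Betti setting the hypothesis is sharp, even if we drop the normalization.

\begin{theorem}[Theorem \ref{sharp}]
For $g\geq2$, the algebra $\Cl(V)$ on the Betti stack has a bounded below irreducible module if and only if $c_2(M)$ is a square in $H^*(BG,\Z/2)$.
\end{theorem}

Where $H^0=0$, a square root is a spin structure on the orthogonal bundle $H^1$. The relation between this spin obstruction and $c_2$ is part of the picture in \cite{bzsv,av}. For quadratic complexes, the closest earlier work is that of Kuhn \cite{kuhn}. He constructs a gerbe of spin structures from the self-dual representatives of Oh and Thomas \cite{ot}, and proposes, following a suggestion of Rozenblyum, an approach through modules over derived Clifford algebras. We carry out such an approach in Tor-amplitude $[-1,1]$. We treat only linear $M$, and we do not address the conjectural matching of $L$-sheaves with period sheaves.

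\medskip\noindent
\textbf{Content of the paper}: Section 2 proves the Stone--von Neumann theorem for an arbitrary quadratic complex. Section 3 identifies the irreducible module with the $L$-sheaf in the polarized case. Section 4 defines square roots, computes the obstruction to their existence, and relates them to central $L$-values. The appendix collects the facts we use about Clifford algebras, ind-coherent sheaves and stacks of local systems.

\section{Spinor modules for quadratic complexes}
We work over $\C$, and commutative dg algebras (cdgas) lie in degrees $\leq0$. All complexes carry an additional $\Z/2$-grading, called parity, which is preserved by differentials and morphisms. The sign rule uses the sum of degree and parity. We write $\Pi$ for the change of parity, and $\Lambda N=\Sym(\Pi N)$. A \emph{super line bundle} is a line bundle in degree $0$ with a locally constant parity.

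A \emph{quadratic complex} on a prestack $X$ is a perfect complex $V$ of even parity, even rank and Tor-amplitude $[-1,1]$, with a form $\Sym^2V\to\cO_X$ inducing $V\cong V^\vee$. Its Clifford algebra $\Cl(V)$ is generated by $\Pi V$ (see \S\ref{appCl}).

Over a cdga $R$, a \emph{presentation} of $V$ is a dg module with a strict form which represents $V$ and is free, as a graded module, on generators
\[ p_1,\dots,p_b\ \text{ of degree }-1,\qquad e_1,\dots,e_m\ \text{ of degree }0,\qquad x_1,\dots,x_b\ \text{ of degree }1. \]
We require that $[p_i,x_j]=\delta_{ij}$ and $[e_i,e_j]=\delta_{ij}$ in $\Cl(V)$, and that the other supercommutators of generators vanish. Thus the $p_i,x_i$ generate a Weyl algebra, and the $e_i$ generate the Clifford algebra of $E=\C^m$. The number $m=\rk V+2b$ is even.

\begin{lemma}\label{pres}
Presentations exist \'etale locally on $\Spec R$.
\end{lemma}
\begin{proof}
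Near a point $s$, represent $V$ by a dg module which is free on finitely many generators and whose differential vanishes at $s$. The generators have degrees $-1,0,1$; call them $p_i,e_i,x_i$. The symmetric square of this module is cofibrant, so the form has a strict representative $\langle\,,\rangle$.

At $s$, the map $V\to V^\vee$ is a quasi-isomorphism of complexes with zero differential. Hence the matrices $\langle p_i,x_j\rangle$ and $\langle e_i,e_j\rangle$ over $R^0$ are invertible near $s$. After adjoining square roots of units, we may put both in standard form. We have $\langle x_i,x_j\rangle=\langle x_i,e_j\rangle=0$ since $R^{>0}=0$. Finally, adding to the $p_i$ suitable elements of $\sum R^{-1}e_j$ and then of $\sum R^{-2}x_j$ makes $\langle p_i,e_j\rangle$ and $\langle p_i,p_j\rangle$ vanish.
\end{proof}

Fix a presentation and write $\cC=\Cl(V)$. For degree reasons, $dx_i=0$ and $de_i\in\sum R^0x_j$. So
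\[ P=\cC\Big/\sum_i\cC x_i \]
is a left dg $\cC$-module, on which $\Cl(E)$ acts from the right compatibly with the differential. Let $\Delta$ be a simple $\Z/2$-graded $\Cl(E)$-module, so that $\Cl(E)\cong\Delta\otimes\Delta^*$, and put
\[ K=P\otimes_{\Cl(E)}\Delta . \]
Then $P\cong K\otimes\Delta^*$ is a finite sum of copies of $K$ and $\Pi K$. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $K=R[p_1,\dots,p_b]\otimes\Delta$ as a graded module, and $x_i$ acts by $-\partial/\partial p_i$. In particular $K$ is free over $R$ on generators of degrees $\leq0$, finitely many in each degree. So it is cofibrant and almost perfect over $R$.

The next statement is a form of Kashiwara's lemma, with a bound on degrees in place of a support condition.

\begin{theorem}\label{local}
(1) The functor $\cG\mapsto K\otimes_R\cG$ is an equivalence between the derived categories of cohomologically bounded above $R$-modules and left $\cC$-modules. \\
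(2) The functor $\cF\mapsto\Hom_R(K,\cF)$ is an equivalence between the derived categories of cohomologically bounded below $R$-modules and right $\cC$-modules.

In both cases the inverse functor takes a module to a direct summand of its Koszul complex with respect to $x_1,\dots,x_b$.
\end{theorem}
\begin{proof}
The $x_i$ are commuting cycles, and $\cC$ is free as a graded right $\C[x]$-module. So their Koszul complex is a finite resolution of $P$ by finite free dg $\cC$-modules. For a left module $N$ and a right module $N'$, it follows that
\[ R\Hom_\cC(P,N)\qquad\text{and}\qquad N'\otimes^L_\cC P \]
are the Koszul complexes of the $x_i$ on $N$ and $N'$. These functors therefore preserve boundedness on either side.

They also detect the vanishing of modules bounded on one side. Indeed, up to shift, a Koszul complex is obtained by successively taking cones of the $x_i$. If the cone of an endomorphism of degree $1$ is acyclic, then the cohomology of the complex is periodic, so it vanishes if it is bounded on one side. Now use induction on $b$. Since $P\cong K\otimes\Delta^*$, the functors $R\Hom_\cC(K,-)$ and $-\otimes^L_\cC K$ have the same two properties.

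(1) The right adjoint is $R\Hom_\cC(K,-)$. It is conservative, so it suffices to show that the unit is an isomorphism. Let $N=K\otimes_R\cG$, which is $\cG[p]\otimes\Delta$ as a graded module. If we ignore the internal differential, its Koszul complex is a polynomial de Rham complex. It is thus a finite resolution of the common kernel $\cG\otimes\Delta$ of the $x_i$. Hence $\Hom_\cC(P,N)\to R\Hom_\cC(P,N)$ is a quasi-isomorphism. The same holds for the summand $K$, and
\[ R\Hom_\cC(K,N)\simeq\Hom_\cC(K,N)=\Hom_{\Cl(E)}(\Delta,\cG\otimes\Delta)=\cG . \]

(2) The left adjoint is $-\otimes^L_\cC K$, and it suffices to check the counit. As a graded module, $N'=\Hom_R(K,\cF)$ is $\cF[[x]]\otimes\Delta^*$, with products taken in each degree and with the $x_i$ acting by multiplication. Its Koszul complex is a finite resolution of $N'/\sum N'x_i=\cF\otimes\Delta^*$. Hence
\[ N'\otimes_\cC^LK\simeq N'\otimes_\cC K=(\cF\otimes\Delta^*)\otimes_{\Cl(E)}\Delta=\cF. \qedhere \]
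\end{proof}

Over an algebraically closed field $k$, there is a presentation with zero differential. Its module
\[ K_{\min}=\Sym(H^{-1}V)\otimes\Delta \]
is a simple graded module. By Theorem \ref{local}, every bounded above module is $K_{\min}\otimes\cG$, and its cohomology is simple exactly when $\dim H^*(\cG)=1$.

\begin{definition}
A \emph{spinor module} for a quadratic complex $V$ on $X$ is a left $\Cl(V)$-module $\cS$ which is almost perfect over $\cO_X$, and whose derived fiber at every geometric point is isomorphic to $K_{\min}$ or $\Pi K_{\min}$.
\end{definition}

Spinor modules are preserved by pullback. The tensor product of spinor modules for $V_1$ and $V_2$ is a spinor module for $V_1\oplus V_2$.

\begin{proposition}\label{torsor}
(1) The module $K$ of any presentation is a spinor module. So spinor modules exist \'etale locally. \\
(2) If $\cS$ is a spinor module on $X$, then $\nu\mapsto\cS\otimes\nu$ is an equivalence from super line bundles to spinor modules.
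\end{proposition}
\begin{proof}
(1) We may assume $R=k$. Theorem \ref{local} gives $K\simeq K_{\min}\otimes\cG$ and $K_{\min}\simeq K\otimes\cG'$, so $\cG$ is one-dimensional. To see that it lies in degree $0$, note that $K$ lies in degrees $\leq0$ and
\[ H^0(K)=\Delta\Big/\sum_i(dp_i)\Delta . \]
The vectors $dp_i$ span an isotropic subspace of $E\otimes k$, since $d^2=0$ and the form is closed. So they act by anticommuting nilpotent operators, and $H^0(K)\neq0$.

(2) By \'etale descent we may work with a presentation. Any spinor module is then $K\otimes_R\cG$. The complex $\cG$ is a summand of a Koszul complex on an almost perfect module, so it is almost perfect. Its fibers are one-dimensional and in degree $0$, so it is a super line bundle. The claim now follows from Theorem \ref{local}(1).
\end{proof}

Suppose now that $X$ is locally almost of finite type. We use the category $\IndCoh^+(X)$ and the Serre dual $\DD\cS=\mathcal Hom(\cS,\omega_X)$ recalled in \S\ref{appInd}. A right $\Cl(V)$-module in $\IndCoh^+(X)$ is \emph{irreducible} if its pullbacks to affine derived schemes of finite type have coherent cohomology, and the cohomology of its $!$-fiber at each $\C$-point is a simple graded module.

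\begin{theorem}\label{global}
(1) For a spinor module $\cS$ on $X$, the functor $\cF\mapsto\DD\cS\otimes^!\cF$ is an equivalence from $\IndCoh^+(X)$ to right $\Cl(V)$-modules in $\IndCoh^+(X)$. \\
(2) Up to locally constant shifts, the irreducible right modules are exactly the Serre duals of spinor modules. Any two of them differ by an invertible complex.
\end{theorem}
\begin{proof}
(1) The functor commutes with $!$-pullback. Both categories are limits over affine derived schemes of finite type mapping to $X$, and both satisfy \'etale descent. So we may assume that $X$ is such a scheme and that $V$ has a presentation. By Proposition \ref{torsor} we may take $\cS=K$. By \S\ref{appInd}, the statement is then Theorem \ref{local}(2).

(2) Serre duality identifies irreducible right modules with almost perfect left modules whose fibers at $\C$-points have simple cohomology. Locally such a left module is $K\otimes\cG$, where $\cG$ is almost perfect with one-dimensional fibers at all closed points. So $\cG$ is a locally constant shift of a super line bundle. Now apply Proposition \ref{torsor}.
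\end{proof}

\begin{remark}
The bound on degrees cannot be omitted. Take $R=\C$, $b=1$ and $m=0$. The graded modules $x^s\C[x,x^{-1}]$, for $s\in(\C\setminus\Z)/\Z$, are simple and pairwise non-isomorphic, even up to shift.
\end{remark}

\section{Spinor modules for the polarized case}
Let $W$ be a perfect complex of even parity and Tor-amplitude $[-1,1]$ on $X$, and let $V=W\oplus W^\vee$ be hyperbolic. Give $W$ weight $1$ and $W^\vee$ weight $-1$. The \emph{shear} of a weight-graded complex $N=\bigoplus N_w$ is
\[ N^{\sh}=\bigoplus_w\Pi^wN_w[w]. \]
It does not change the sum of degree and parity mod $2$, so it is a symmetric monoidal autoequivalence of weight-graded complexes.

The total space $\pi:T\to X$ of $W[-1]$ is affine over $X$, with $\cO_T=\Sym(W^\vee[1])$ and $\cO_T^{\sh}=\Lambda W^\vee$. Define $\cD$ by $\cD^{\sh}=\Cl(V)$. This is the algebra of differential operators along the fibers of $\pi$, and it acts on
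\[ \cO_T=\cD\otimes_{\Sym(W[-1])}\cO_X . \]

Let $R\Gamma_0$ be the right adjoint to the inclusion of $\cD$-modules whose cohomology is supported on the zero section. The PBW filtration shows that $\cD\otimes_{\cO_T}-$ preserves this support condition. By adjunction, $R\Gamma_0$ is therefore ordinary local cohomology on underlying $\cO_T$-modules. In particular it commutes with base change on $X$. We define a left $\Cl(V)$-module
\[ \cS_W=(R\Gamma_0\,\cO_T)^{\sh}. \]
The K\"unneth formula gives $\cS_{W_1\oplus W_2}\cong\cS_{W_1}\otimes\cS_{W_2}$.

\begin{theorem}\label{pol}
$\cS_W$ is a spinor module. If $X$ is locally almost of finite type, then
\[ \DD\cS_W\cong(\pi_*\omega_T)^{\sh}. \]
\end{theorem}
\begin{proof}
Locally $X=\Spec R$, and $W$ is a dg module which is free on vector spaces $A,F,B$ in degrees $-1,0,1$. This gives a presentation of $V$ with $E=F\oplus F^*$, whose generators of degree $1$ span $B\oplus A^*$. The algebra $\cO_T$ is free over $R$ on $A^*,F^*,B^*$ in degrees $0,-1,-2$. A basis $y_1,\dots,y_a$ of $A^*$ consists of cycles, which cut out the zero section as a set.

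The \v Cech complex of the $y_i$ is a complex of $\cD$-modules computing $R\Gamma_0\cO_T$. Since $\cO_T$ is free over $\C[y]$ as a graded module, it is quasi-isomorphic to its last cokernel:
\[ R\Gamma_0\cO_T\simeq\cO_T\otimes_{\C[y]}I\,[-a],\qquad I=(y_1\cdots y_a)^{-1}\C[y_1^{-1},\dots,y_a^{-1}]. \]
The class of $(y_1\cdots y_a)^{-1}$ is a cycle of degree $a$ and weight $a$, and spans a copy of $\det A$. It is killed by $A^*$ and by the derivations in $F$ and $B$. The monomials in $A,F^*,B^*$ applied to it form an $R$-basis. By the PBW theorem,
\begin{equation}\label{formula}
\cS_W\cong\Pi^a\det A\otimes\big(P\otimes_{\Cl(F\oplus F^*)}\Lambda F^*\big).
\end{equation}
This is a spinor module by Proposition \ref{torsor}.

The formal neighborhood of the zero section is ind-proper over $X$. Its trace map gives a pairing
\[ R\Gamma_0\cO_T\otimes\pi_*\omega_T\longrightarrow R\Gamma_0\,\pi_*\omega_T\longrightarrow\omega_X, \]
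compatible with base change. We claim that it identifies $(\pi_*\omega_T)_w$ with $\DD\big((R\Gamma_0\cO_T)_{-w}\big)$. This can be checked locally. There $T\to\Spec R[y]$ is a closed immersion, so
\[ \pi_*\omega_T=R\Hom_{R[y]}\big(\cO_T,\ \omega_R\otimes\C[y]\,dy_1\cdots dy_a\,[a]\big). \]
The right side is the sum of its weight spaces, because $\cO_T$ is almost perfect over $R[y]$ and the target is bounded below. The residue identifies $\C[y]\,dy_1\cdots dy_a$ with the graded dual of $I$, and the claim follows by adjunction.

After shearing, $(\pi_*\omega_T)^{\sh}$ is the sum of the Serre duals of the weight spaces of $\cS_W$. By \eqref{formula}, locally only finitely many of these weight spaces have cohomology above any given degree. So the sum equals the product, which is $\DD\cS_W$.
\end{proof}

\begin{corollary}\label{polcor}
Theorem \ref{A} holds.
\end{corollary}
\begin{proof}
Take $W$ as in Lemma \ref{PD}(2). Then $\cL_Y\cong\DD\cS_W$, and Theorem \ref{global} applies.
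\end{proof}

In particular, the $L$-sheaves of two polarizations of $M$ differ by a super line bundle. We will need this line bundle in one case.

\begin{lemma}\label{FE}
Let $N=[F\to B]$ be a complex of vector bundles in degrees $0,1$ on a classical stack. As modules over $\Cl(N\oplus N^\vee)$,
\[ \cS_{N^\vee}\cong\cS_N\otimes\Pi^{\rk N}\det N . \]
\end{lemma}
\begin{proof}
The construction of \eqref{formula} is natural in the vector bundles, so it applies globally to $N$ and to $N^\vee=[B^*\to F^*]$. In both cases $P$ is the quotient of the Clifford algebra by the left ideal generated by $B$. We get
\[ \cS_N\cong P\otimes_{\Cl(F\oplus F^*)}\Lambda F^*,\qquad
\cS_{N^\vee}\cong\Pi^{\rk B}\det B^*\otimes\big(P\otimes_{\Cl(F\oplus F^*)}\Lambda F\big). \]
The annihilator of $F$ in $\Lambda F$ is the top exterior power. So $\Lambda F\cong\Lambda F^*\otimes\Pi^{\rk F}\det F$ as Clifford modules, and the lemma follows.
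\end{proof}

\section{Spinor modules for the non-polarized case}

\subsection{The existence of square roots}
Let $V$ be a quadratic complex whose rank is divisible by $4$, as in Lemma \ref{PD}(1). Choose isotropic vectors $u,u'$ in the standard quadratic space $\C^2$ with $\langle u,u'\rangle=1$. They give a polarization
\[ V\oplus V=V\otimes\C^2=Vu\oplus Vu'\cong V\oplus V^\vee . \]
So $\cS_V$ is a spinor module for $V\oplus V$.

\begin{definition}\label{root}
A \emph{square root} for $V$ is a spinor module $\cS$ together with an isomorphism $\cS\otimes\cS\cong\cS_V$ of $\Cl(V\oplus V)$-modules. We write $\widetilde X\to X$ for the stack of square roots.
\end{definition}

By Proposition \ref{torsor}, any spinor module $\cS$ determines a super line bundle $\lambda_\cS$ with
\[ \cS_V\cong\cS\otimes\cS\otimes\lambda_\cS,\qquad\text{and}\qquad\lambda_{\cS\otimes\nu}\cong\lambda_\cS\otimes\nu^{-2}. \]

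\begin{proposition}\label{gerbe}
(1) If $V=N\oplus N^\vee$ with $N$ as in Lemma \ref{FE}, then $\lambda_{\cS_N}\cong\det N$. \\
(2) If $V$ has a spinor module $\cS$, then $\lambda_\cS$ is even, and $\widetilde X$ consists of two copies of the gerbe of square roots of $\lambda_\cS$. \\
(3) In general, $\widetilde X$ is an \'etale torsor under $\Z/2\times B\mu_2$.
\end{proposition}
\begin{proof}
(1) The complex $V\oplus V$ is the orthogonal sum of $Nu\oplus N^\vee u'$ and $Nu'\oplus N^\vee u$. With respect to this decomposition,
\[ \cS_N\otimes\cS_N=\cS_{N\otimes\C^2}=\cS_{Nu}\otimes\cS_{Nu'},\qquad \cS_V=\cS_{Nu}\otimes\cS_{N^\vee u}. \]
Apply Lemma \ref{FE} to the second factors, and note that $\rk N$ is even.

(2) The parity of $\lambda_\cS$ does not depend on $\cS$ and can be computed at a geometric point, where (1) applies. A square root is a module $\cS\otimes\nu$ with an isomorphism $\nu^2\cong\lambda_\cS$, and $\nu$ may have either parity.

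(3) The group stack of super line bundles $\nu$ with $\nu^2\cong\cO$ acts by tensor product. Use (2) and the local existence of spinor modules.
\end{proof}

For a complex curve $\Sigma$, put $\alpha=c_2(\cM)/[\Sigma]\in H^2(\Loc_G,\Z)$. Here the cohomology of a derived stack is that of its classical truncation.

\begin{theorem}\label{class}
Over the Betti stack $\Loc_G$, the stack of square roots is a disjoint union of two $\mu_2$-gerbes, each of class $\alpha$ mod $2$.
\end{theorem}
\begin{proof}
By pullback we may assume $G=Sp(M)$. By Proposition \ref{gerbe}(3) and the topological invariance of the \'etale site, we may pass to classical truncations. We first prove the same statement for the classical de Rham stack $X$.

\emph{Step 1: a spinor module on $X$.} On $X\times\mathbb A^1$, consider
\[ V_t=R\Gamma\big(\Sigma,\ \cM\xrightarrow{\,t\nabla\,}\cM\otimes\Omega^1\big)[1],\qquad N=R\Gamma(\Sigma,\cM\otimes\Omega^1). \]
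The symplectic form and the trace make $V_t$ a quadratic complex. The subcomplex $\cM\otimes\Omega^1[-1]$ pairs to zero with itself, so $N\to V_t$ is isotropic. By Serre duality its cone is $N^\vee$, and $V_0=N\oplus N^\vee$ is hyperbolic. As $X$ is of finite type, $N$ is represented by a complex $[F\to B]$ of vector bundles in degrees $0,1$. Put
\[ \cS=\Cl(V_t)\otimes_{\Lambda N}\cO . \]
The PBW filtration of $\cS$ has graded pieces $\Lambda^jN^\vee$. They are perfect and lie in degrees $\leq\min(0,\rk F-j)$. So $\cS$ is almost perfect. At $t=0$ it equals $\cS_N$, because the total space of $N[-1]$ has the same points as its zero section.

We claim that $\cS$ is a spinor module. Locally $\cS=K\otimes\cG$ with $\cG$ almost perfect, by Theorem \ref{local}. Let $s$ be a geometric point of $X$. The fiber of $\cG$ at $(s,0)$ is one-dimensional and in degree $0$, so $\cG$ is free of rank one over the local ring there. Hence $\cS$ has the required fiber at the geometric generic point of $\{s\}\times\mathbb A^1$. For nonzero $t$ and $t'$, multiplying $\cM$ by $(t/t')^{1/2}$ and $\cM\otimes\Omega^1$ by its inverse gives an isometry $V_t\cong V_{t'}$ preserving $N$. So $\cS$ has the required fiber at every $(s,t)$.

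The class $c_1(\lambda_\cS)$ has the same restriction to $t=1$ as to $t=0$. By Proposition \ref{gerbe}, $\widetilde X$ consists of two $\mu_2$-gerbes of class $c_1(\det N)$ mod $2$.

\emph{Step 2: the class of $\det N$.} Both $\det N$ and $\alpha$ are pulled back from $\Bun_G$. This stack has the homotopy type of the classifying space $\mathcal B=\mathrm{Map}(\Sigma,BG)$ of the gauge group \cite{ab}. As in the proof of \cite[Theorem 4.1]{cl}, we obtain an integral identity from the family index theorem by working on this space, where there is no torsion. Since $BG$ is $3$-connected, $\mathcal B$ is simply connected, so $H^2(\mathcal B,\Z)$ is torsion-free. As $c_1(\cM)=0$, the index theorem gives
\[ c_1(\det N)=\mathrm{ch}_2(\cM)/[\Sigma]=-\alpha \]
rationally, and therefore integrally.

\emph{Step 3: passage to the Betti stack.} Definition \ref{root} makes sense over every $\C$-algebra, in particular over the holomorphic functions on a small Stein open set. Sheafifying defines the stack of square roots of a quadratic complex on a complex analytic stack. It is a torsor under $\Z/2\times B\mu_2$, because analytic local rings are strictly henselian. For an algebraic quadratic complex, the analytification of the algebraic torsor maps equivariantly to the analytic one, so the two are isomorphic.

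The Riemann--Hilbert correspondence identifies the analytic Betti and de Rham stacks, together with $V$ and $\alpha$ (see \S\ref{appLoc}). So the theorem holds analytically on the Betti stack. It then holds algebraically, since \'etale and singular cohomology with coefficients in $\Z/2$ agree.
\end{proof}

\begin{corollary}\label{exist}
If $c_2(M)\equiv\beta^2$ mod $2$ for some $\beta\in H^2(BG,\Z/2)$, then $V$ has a square root $\cS$ on the Betti stack and on the \'etale stack. The module $\Theta_M=\DD\cS$ has the properties in Theorem \ref{B}(2).
\end{corollary}
\begin{proof}
On the product of the Betti stack with $\Sigma$, write the pullback of $\beta$ as $\sum\beta_i\otimes\gamma_i$, with $\gamma_i\in H^*(\Sigma,\Z/2)$ homogeneous. Then $\beta^2=\sum\beta_i^2\otimes\gamma_i^2$. The intersection form of an oriented surface is alternating, so each $\gamma_i^2$ has integral zero. Thus $\alpha$ is zero mod $2$, and a square root exists by Theorem \ref{class}. In the \'etale setting, pull it back along the morphism to the Betti stack described in \S\ref{appLoc}.

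By Theorem \ref{pol} and \S\ref{appInd},
\[ \Theta_M\otimes^!\Theta_M\cong\DD(\cS\otimes\cS)\cong\DD\cS_V\cong\cL_M . \]
The other properties follow from Theorem \ref{global}.
\end{proof}

\subsection{Relations with the anomaly condition}
Let $\pm\chi_1,\dots,\pm\chi_n$ be the weights of $M$ for a maximal torus $H\subset G$. For a coroot $\gamma$, put $d(\gamma)=\sum_i\langle\chi_i,\gamma\rangle^2$. The equivalence of (3) and (4) below is known from the study of Coulomb branches; see \cite{tel} and Johnson-Freyd's appendix to \cite{bdfrt}. We include the short argument that we need.

\begin{theorem}\label{sharp}
Let $g\geq2$. On the Betti stack $\Loc_G$, the following are equivalent: \\
(1) $V$ has a square root; \\
(2) $\Cl(V)$ has a bounded below irreducible right module; \\
(3) $d(\gamma)$ is even for every coroot $\gamma$; \\
(4) $c_2(M)$ is a square in $H^*(BG,\Z/2)$.
\end{theorem}
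\begin{proof}
Corollary \ref{exist} gives (4)$\Rightarrow$(1), and Theorem \ref{global} gives (1)$\Rightarrow$(2).

(2)$\Rightarrow$(3). By Theorem \ref{global}(2) there is a spinor module $\cS$. Pull it back to $\Loc_{SL_2}$ along the homomorphism $SL_2\to G$ attached to $\gamma$. There $\alpha=d(\gamma)\alpha_0$, where $\alpha_0$ is the corresponding class for the standard representation. Proposition \ref{gerbe}(2) and Theorem \ref{class} give
\begin{equation}\label{cong}
c_1(\lambda_\cS)\equiv d(\gamma)\,\alpha_0\pmod 2 .
\end{equation}
By Theorem \ref{SL2}, $H^2(\Loc_{SL_2},\Q)$ is spanned by $\alpha_0$ and is pure of weight $4$. But $\lambda_\cS$ is algebraic, so $c_1(\lambda_\cS)$ is pulled back from $H^2(B\mathbb G_m)$, which has weight $2$. Hence $c_1(\lambda_\cS)$ is torsion.

Now restrict to the unitary locus $U$, where $H^2(U,\Z)=\Z\alpha_0$ by Theorem \ref{SL2}. The left side of \eqref{cong} restricts to zero, so $d(\gamma)$ is even.

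(3)$\Rightarrow$(4). The character $\sum\chi_i$ is even on every coroot. So it defines a class
\[ \beta\in\Hom(\pi_1G,\Z/2)=H^2(BG,\Z/2). \]
On $BH$ we have $c_2(M)=-\sum\chi_i^2\equiv\beta^2$ mod $2$. The map $H^4(BG,\Z/2)\to H^4(BH,\Z/2)$ is injective by the Serre spectral sequence, since $BG$ is simply connected and $G/H$ has no odd cohomology.
\end{proof}

\begin{example}
The following irreducible symplectic representations have no invariant polarization. For $\Sym^3\C^2$ of $SL_2$, the triple product of $SL_2^3$, $\Lambda^3\C^6$ of $SL_6$, and the $56$-dimensional representation of $E_7$, the numbers $d(\gamma)$ are $10$, $4$, $6$ and $12$. So $\Theta_M$ exists in each case.

For the standard representation of $Sp(M)$, some $d(\gamma)$ equals $1$. When $g\geq2$ there is then no spinor module on the Betti stack, and the Weil representation exists only after passing to the gerbe. In particular, the de Rham spinor module used to prove Theorem \ref{class} is not algebraic for the Betti structure.
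\end{example}

\subsection{Relations with central $L$-values}
Suppose that $\Sigma$ is defined over $\mathbb F_q$, and let $\cM$ be a lisse symplectic $\overline\Q_\ell$-sheaf on it which is pure of weight $0$. If $\mathrm{Fr}$ is the geometric Frobenius, then $\phi=q^{-1/2}\mathrm{Fr}$ is an isometry of $V=H^*(\Sigma_{\overline{\mathbb F}_q},\cM)[1]$. We allow $H^0\neq0$.

\begin{proposition}\label{trace}
The isometry $\phi$ has exactly two lifts $\pm\widetilde\phi$ to any square root $\cS$ of $V$. Their supertraces converge absolutely, and
\[ \mathrm{str}(\widetilde\phi\,|\,\cS)^2=L(\tfrac12,\cM). \]
\end{proposition}
\begin{proof}
The module $\phi^*\cS$ is isomorphic to $\cS$ or to $\Pi\cS$ according as $\det(\phi|H^1)$ is $1$ or $-1$. Since $\dim H^1$ is even and $H^2$ is dual to $H^0$, this sign is the root number of $\cM$. It equals $1$ by the product formula \cite{lau}, as $\cM$ is unramified with trivial determinant. The lifts to the module $\cS$ form a $\C^*$-torsor, and two of them respect the isomorphism $\cS\otimes\cS\cong\cS_V$.

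The eigenvalues $z_1,\dots,z_a$ of $\phi$ on $H^0$ have absolute value $q^{-1/2}$. So the supertrace on $\cS\cong\Sym(H^0)\otimes\Delta$ converges absolutely. By \eqref{formula}, its square is
\[ \mathrm{str}(\phi\,|\,\cS_V)=\det(1-\phi|H^1)\prod_i\frac{-z_i}{(1-z_i)^2}=\frac{\det(1-\phi|H^1)}{\prod_i(1-z_i)(1-z_i^{-1})}=L(\tfrac12,\cM).\qedhere \]
\end{proof}

This is a statement about each fiber. We do not claim a preferred sign.

\section{Appendix}

\subsection{Clifford algebras of complexes}\label{appCl}
A symmetric form on a complex $V$, possibly degenerate, defines a central extension $\Pi V\oplus\cO c$ of the abelian Lie algebra $\Pi V$. The algebra $\Cl(V)$ is its enveloping algebra with $c$ set equal to $1$. See \cite{gh} for the $\infty$-categorical form of this construction.

It is functorial in $V$ with its form, commutes with base change, and takes orthogonal sums to tensor products. An isotropic map $N\to V$ gives an algebra map $\Lambda N\to\Cl(V)$. The PBW filtration of $\Cl(V)$ has associated graded $\Lambda V$. For a cofibrant dg module with a strict form, $\Cl(V)$ is given by the usual generators and relations.

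\subsection{Ind-coherent sheaves and Serre duality}\label{appInd}
The references are \cite{gr} and \cite[\S 6.6]{sag}. Let $S$ be an affine derived scheme of finite type. The functor $\IndCoh(S)\to\QCoh(S)$ is $\QCoh(S)$-linear and $t$-exact, and is an equivalence on bounded below objects. It therefore preserves mapping spaces with bounded below target. So it identifies bounded below modules over any algebra in $\QCoh(S)$.

For a prestack $X$ locally almost of finite type, $\IndCoh(X)$ is the limit of the categories $\IndCoh(S)$ over all $S\to X$, under $!$-pullback. We write $\IndCoh^+(X)$ for the objects which are bounded below on each $S$. For $\cS$ almost perfect and $\cF$ bounded below,
\[ f^!\mathcal Hom(\cS,\cF)\cong\mathcal Hom(f^*\cS,f^!\cF),\qquad\mathcal Hom(\cS,\cF)\cong\DD\cS\otimes^!\cF . \]
These formulas are clear for perfect $\cS$. The general case follows by approximation on affine schemes, where $f^!$ and $\otimes^!$ are left $t$-exact up to a shift. Finally, $\DD$ is an anti-equivalence between almost perfect complexes and bounded below complexes with coherent cohomology. It exchanges $*$-fibers and $!$-fibers.

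\subsection{Stacks of local systems}\label{appLoc}
For a complex curve, the classical Betti and de Rham stacks are quotients by $G$ of the schemes of framed local systems. These schemes are of finite type and are equivariantly analytically isomorphic \cite{sim}. The relative holomorphic Poincar\'e lemma and GAGA identify the two complexes $V$, compatibly with cup products and traces.

For a curve over $\overline{\mathbb F}_q$, we use the stack of local systems with restricted variation \cite{agkrrv}, and fix an isomorphism $\overline\Q_\ell\cong\C$. Lift the curve to characteristic zero. Specialization and comparison give a $t$-exact symmetric monoidal functor from lisse complexes on the curve to local systems on a Riemann surface of genus $g$. It preserves $R\Gamma$, by smooth and proper base change and Artin's comparison theorem. Both stacks parametrize tensor functors out of $\mathrm{Rep}(G)$. So we obtain a morphism from the \'etale stack to the Betti stack, under which the quadratic complexes $V$ correspond.

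\begin{theorem}\label{SL2}
Let $g\geq2$, let $\Loc_{SL_2}$ be the Betti stack, and let $U$ be the homotopy quotient of $\Hom(\pi_1\Sigma,SU(2))$ by $SU(2)$. Then \\
(1) \textup{(\cite{ab,das})} $H^2(U,\Z)$ is infinite cyclic, generated by $\alpha_0$; \\
(2) \textup{(\cite{dww})} $H^2(\Loc_{SL_2},\Q)$ is one-dimensional; \\
(3) \textup{(\cite{she})} $\alpha_0$ has Hodge type $(2,2)$.
\end{theorem}

For (1), $U$ is homotopy equivalent to the stack of semistable $SL_2$-bundles, whose complement in $\Bun_{SL_2}$ has complex codimension $g+1$, and $H^2(\Bun_{SL_2},\Z)=\Z\alpha_0$. For (2), the equivariant Poincar\'e series of $\Hom(\pi_1\Sigma,SL_2(\C))$ computed in \cite{dww} is $1+t^2+O(t^3)$.

\end{document}
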